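\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Weighted Halfspace Range Sampling in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to store $n$ weighted points in $\R^3$ so that $k$ independent samples can be drawn from any query halfspace, with probabilities exactly proportional to the weights. Afshani and Phillips achieved $O(\log^2 n+k)$ expected time with $O(n\log n)$ space, and Afshani, Nekrich, and Staals lowered the time to $O(\log^{3/2}n+k)$.

We prove three bounds, for any fixed $\eps>0$. With arbitrary real weights, $O(n)$ space suffices for $O(\log^{1+\eps}n+k)$ expected time, and $O(n\log^\eps n)$ space suffices for the optimal time $O(\log n+k)$. Linear space and optimal time hold simultaneously if the ratio between any two weights is at most $2^{2^{\log^{1-\eps}n}}$. To get there, we reduce sampling to range maximum queries with no asymptotic loss, and we give a linear-space structure for 3D halfspace maximum queries with $O(\log^{1+\eps}n)$ query time.
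\end{abstract}

\section{Introduction}

A range searching structure stores a point set $P$ and answers questions about the points that fall in a query range. The cost depends heavily on the question. For halfspaces in $\R^3$, emptiness can be decided in logarithmic time with linear space, while the known linear-space structures that add up the weights in a halfspace take polynomial time.

\paragraph{Sampling queries.}
A random sample tells us much about a large range without listing or summing it. In \emph{weighted independent range sampling}, each point has a positive real weight. A query consists of a range and an integer $k$, and it asks for $k$ points of the range, each chosen with probability proportional to its weight. The samples must be independent of each other and of the answers to all earlier queries. We consider halfspaces in 3D, which include disks in the plane by the lifting map. The natural target is $O(n)$ space and $O(\log n+k)$ time. Indeed, for points in convex position a query may have to single out any one of the $n$ points, which takes $\Omega(\log n)$ comparisons.

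\paragraph{The previous results.}
Hu, Qiao, and Tao~\cite{HQT} introduced the problem and studied it in one dimension. Afshani and Wei~\cite{AW} reached the target for 3D halfspaces and unweighted points. The weighted case was taken up by Afshani and Phillips~\cite{AP}. For weights in $[1,U]$, they obtained $O(\log^2 n+k)$ expected time with $O(n\min\{\log n,\log\log_n U\})$ space, which is linear for $U=n^{O(1)}$. They also observed that sampling with arbitrary weights is at least as hard as the \emph{range maximum} problem of finding the heaviest point in the range.

Afshani, Nekrich, and Staals~\cite{ANS} then developed an analogue of fractional cascading for lower envelopes in 3D. With $O(n\log n)$ space, it gives $O(\log^{3/2}n)$ time for range maximum and $O(\log^{3/2}n+k)$ time for sampling. These are the best published bounds we know of. In particular, we know of no earlier linear-space structure with polylogarithmic query time for either problem when the weights are arbitrary. Related cascading techniques give logarithmic query time for incremental nearest neighbor problems~\cite{IN,INS}.

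\paragraph{Our results.}
Let $t$ be the number of intervals $(2^{i-1},2^i]$ that contain a weight, so $t\le\min\{n,2+\log U\}$. For any fixed $\eps\in(0,1)$, Theorem~\ref{thm:main} gives exact sampling with
\begin{itemize}
\item $O(n)$ space and $O(\log n+\log t\cdot\log^\eps n+k)$ expected time, or
\item $O(n\log^\eps n)$ space and $O(\log n+k)$ expected time.
\end{itemize}
For $\eps<1/2$, each of these improves both the space and the time of~\cite{ANS}. The first is optimal in both measures for all $U\le 2^{2^{\log^{1-\eps}n}}$. For completely unrestricted weights we miss the target by a factor $\log^\eps n$, which can be placed in either the time or the space. We do not know how to remove it.

The proof has two parts. Section~\ref{sec:sampling} shows that sampling costs only $O(n)$ space and $O(\log n+k)$ time more than range maximum. Section~\ref{sec:max} solves range maximum. The usual solution stores $\Theta(n\log n)$ references to input points in a tree over the weights, and we shorten these references until they fit in $O(n)$ words. Section~\ref{sec:final} combines the two parts and adds a worst-case variant.

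Several ingredients are borrowed. Weight classes and rejection sampling are used as in~\cite{AP}, and conflict lists are represented inside one global order as in~\cite{AW}. Using a random sample to control ranks is standard; see, e.g.,~\cite{RT}. Our compression follows the skip-pointer schemes of Chazelle~\cite{Chazelle} and of Chan, Larsen, and P\u{a}tra\c{s}cu~\cite{CLP}. Nekrich~\cite{Nekrich20,Nekrich21} combined such schemes with shallow cuttings for dominance ranges. His arguments use axis-parallel boxes, and we replace them by a counting argument that works for planes.

\section{Geometric Tools}

\subsection{Preliminaries}

We work in the real RAM. A memory cell holds a real number or an integer word of $\Theta(\log n)$ bits, and space is counted in cells. We pack short integers into words, but never into reals. A uniform real in $[0,1]$, or a uniform integer from a given range, can be drawn in constant time. We do not analyze preprocessing time. Throughout, $n$ is sufficiently large, $\log n$ stands for $\lceil\log_2 n\rceil$, and
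\[
K\text{ is the smallest power of two with }K\ge\log^{10}n .
\]

After scaling its normal vector, an open query halfspace has the form $\{p: p_1x+p_2y+p_3<z\}$ with $|x|,|y|\le1$, up to the choice and orientation of the third axis. We build one structure for each of these six choices. Fix $M>\max_{p\in P}(|p_1|+|p_2|+|p_3|)$. Clipping $z$ to $[-M,M]$ does not change the answer. A query is thus a point $q=(x,y,z)$ of the box $B=[-1,1]^2\times[-M,M]$, and the input is the set $H$ of planes $z=p_1x+p_2y+p_3$. The range is the \emph{conflict list} $\Delta(H,q)$, the set of planes of $H$ that pass below $q$. Here and later, ``below'' means strictly below. For a closed halfspace we first raise $z$ by a symbolic infinitesimal. We write $w(X)$ for the total weight of a set $X$, and we often use the following fact:
\begin{equation}\label{eq:cover}
q\in\operatorname{conv}\{a_1,\dots,a_s\}\quad\Longrightarrow\quad \Delta(X,q)\subseteq\Delta(X,a_1)\cup\dots\cup\Delta(X,a_s).
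\end{equation}

All planes in this paper are non-vertical, and none passes below a point of the bottom face of $B$. A \emph{dome} $D$ is the intersection of $B$ with the closed lower halfspaces of finitely many such planes. Its size $|D|$ is the smallest number of planes needed. So $|D|=0$ exactly when $D=B$, and $|D\cap D'|\le|D|+|D'|$. The upper boundary of $D$ is its \emph{roof}, which we triangulate with $O(1+|D|)$ triangles. A \emph{certificate for $q$ in $D$} is a set of at most four vertices of $D$ whose convex hull contains $q$. Every $q\in D$ has one, by Carath\'eodory's theorem. With $O(1+|D|)$ space and logarithmic time, planar point location~\cite{Kirk} decides whether $q\in D$. If so, it gives the roof triangle over $q$, and hence a certificate chosen from its vertices and the bottom corners of $B$.

\begin{lemma}[Shallow cuttings]\label{lem:cut}
There is a constant $c\ge2$ with the following property. For every multiset $X$ of weighted planes and every $\lambda>0$, there is a dome $D$ with $|D|\le c\,w(X)/\lambda$ and
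\[
\{q\in B: w(\Delta(X,q))\le\lambda\}\ \subseteq\ D\ \subseteq\ \{q\in B: w(\Delta(X,q))\le c\lambda\}.
\]
If $w(X)\le\lambda$, we take $D=B$.
\end{lemma}
\begin{proof}
For $m$ planes in general position and $1\le\lambda\le m$, the points with at most $\lambda$ planes below them can be covered by $O(m/\lambda)$ downward unbounded triangular prisms, each met by $O(\lambda)$ planes~\cite{Mat,Chan00,CT}. Clip the prisms to $B$ and let $V$ be the set of their vertices. The hull of $V$ contains the bottom face of $B$, so it is a dome. By~\eqref{eq:cover}, it satisfies the claim for unit weights.

For a degenerate multiset, replace each plane by a generic one that is slightly higher over $[-1,1]^2$. Let the perturbation tend to zero and take a limit of the sets $V$ along a subsequence. Raising planes only shrinks conflict lists, and lying strictly below a point is an open condition, so both inclusions hold in the limit. For general weights, take $\lceil Nw(h)\rceil$ copies of each plane $h$, for large $N$, and use the parameter $2N\lambda$.
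\end{proof}

We call $D$ the \emph{weighted $\lambda$-dome} of $X$. The \emph{$\lambda$-dome} of $X$ is the one for unit weights. Its vertices have conflict lists of total length $O(1+|X|/\lambda)\cdot\min\{|X|,c\lambda\}=O(|X|)$.

For a sequence $X$ of planes, a \emph{first-plane query} asks for the first plane of $\Delta(X,q)$, if there is one. When $X$ is sorted by decreasing weight, this is a range maximum query. The following solution is folklore.

\begin{lemma}\label{lem:short}
Let $X$ be a sequence of $m\ge2$ planes that can be accessed by position, let $b\ge2$, and let $d=\lceil\log_b m\rceil$. With $O(md)$ integers of $O(\log m)$ bits, we can decide whether $\Delta(X,q)=\emptyset$ in $O(\log m)$ steps and answer a first-plane query in $O(bd\log m)$ steps. Each step accesses $O(1)$ planes.
\end{lemma}
\begin{proof}
Build a $b$-ary tree over $X$. At each node, store the Dobkin--Kirkpatrick hierarchy~\cite{DK} of the corresponding primal points. It consists of linearly many indices and pointers, and it decides emptiness by an extreme point query in $O(\log m)$ steps. A first-plane query repeatedly descends to the first child with a nonempty conflict list.
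\end{proof}

\subsection{Searching Many Domes}

We will need certificates in many domes along a path, at constant cost per dome. This is a restricted form of the iterated search problem of~\cite{ANS}, and our solution follows the pattern of fractional cascading~\cite{CG}. Its basic step moves from a coarse polytope to a finer one through short conflict lists, in the spirit of Chan's algorithm for intersecting polyhedra~\cite{Chan16}.

\begin{lemma}\label{lem:step}
Every dome $D$ is contained in a dome $D^+$ with $|D^+|\le|D|/16$ such that the following holds. For any dome $A\subseteq D^+$, there is a structure of size $O(1+|A|)$ that takes a certificate for $q$ in $A$ and, in $O(1)$ time, either finds a certificate for $q$ in $D$ or reports that $q\notin D$.
\end{lemma}
\begin{proof}
Let $F$ be the multiset of the planes of the roof triangles of $D$, and let $D^+$ be the $d$-dome of $F$ for a large constant $d$. No plane of $F$ passes below a point of $D$, so $D\subseteq D^+$. The size bound follows from Lemma~\ref{lem:cut}; it is trivial if $D=B$.

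For each vertex $a$ of $A$ we store a set $V(a)$ of $O(1)$ vertices of $D$. If $a\in D$, it is a certificate for $a$ in $D$. Otherwise, it consists of the vertices of the at most $cd$ roof triangles whose planes pass below $a$. Let $\{a_i\}$ be the given certificate. We claim that $q\in D$ if and only if $q$ lies in the convex hull of $\bigcup_i V(a_i)$. The lemma then follows by brute force.

One direction is clear, so assume $q\in D$. Let $a_i'$ be the last point of $D$ on the segment from $q$ to $a_i$. If $a_i\in D$, then $a_i'=a_i$. Otherwise, the points of the segment just after $a'_i$ lie strictly above a single roof triangle $\tau$, and $a_i'\in\tau$ by continuity. The height over the plane of $\tau$ is affine along the segment. It is zero at $a_i'$ and positive just after, so it is positive at $a_i$. In both cases $a_i'\in\operatorname{conv}V(a_i)$.

If some $a_i'$ equals $q$, we are done. Otherwise $a_i'-q=s_i(a_i-q)$ with all $s_i>0$. A convex dependence $\sum_i\alpha_i(a_i-q)=0$ then gives $\sum_i(\alpha_i/s_i)(a_i'-q)=0$, so $q\in\operatorname{conv}\{a_i'\}$.
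\end{proof}

We call this structure a \emph{bridge} from $A$ to $D$. In particular, a bridge exists whenever $A\subseteq D$.

\begin{lemma}\label{lem:path}
Consider a rooted tree in which every node $v$ has at most two children and holds a dome $D_v$. Let $N=\sum_v(1+|D_v|)$. There is a structure of size $O(N)$ that, given $q\in B$, a node $v$, and $s\ge1$, accepts or rejects each of the first $s$ nodes on the path from $v$ to the root, in $O(\log N+s)$ total time. An accepted node $u$ comes with a certificate for $q$ in $D_u$. A node $u$ is rejected only if $q$ lies outside the dome of $u$ or of an ancestor of $u$.
\end{lemma}
\begin{proof}
For a node $v$ with parent $p$, define
\[
A_{v,0}=D_v\cap A_{p,1},\qquad A_{v,j}=A_{v,j-1}^+\cap A_{p,j+1}\quad(j\ge1),\qquad y_v=|D_v|+y_p/4 .
\]
At the root we use $A_{p,j}=B$ and $y_p=0$. By induction on the depth and then on $j$, the dome $A_{v,j}$ contains the intersection of the domes of $v$ and all its ancestors. The same induction gives $|A_{v,j}|\le8^{-j}y_v$. Indeed, $|A_{v,0}|\le|D_v|+y_p/8\le y_v$, and since $y_p\le4y_v$,
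\[
|A_{v,j}|\le 8^{1-j}y_v/16+8^{-j-1}y_p\le8^{-j}y_v\qquad(j\ge1).
\]
Nodes have at most two children, so $\sum_v y_v\le N+\frac12\sum_v y_v$, that is, $\sum_v y_v\le2N$.

Let $J_v$ be the least $j\ge0$ with $8^j>y_v$. Then $A_{v,j}=B$ for $j\ge J_v$. For each $j\le J_v$ we store $A_{v,j}$, a bridge to $A_{p,j+1}$, and a bridge to $A_{v,j-1}$ (or to $D_v$ if $j=0$). This takes $O(1+y_v)$ space at $v$. For $j>J_v$, all three domes equal $B$ and no bridges are needed.

The query keeps a certificate for $q$ in $A_{u,j}$. It starts with $u=v$ and $j=\lceil\log_2 2N\rceil$, where the dome is $B$. At node $u$ it decreases $j$ as long as $j>0$ and $q\in A_{u,j-1}$. If $j$ reaches $0$, it accepts $u$ and obtains a certificate in $D_u$. Otherwise it rejects $u$, which is permitted by the containment above. In either case it moves to the parent of $u$ and increases $j$ by one. There are at most $s$ increases, hence $O(\log N+s)$ decreases.
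\end{proof}

\subsection{Ordering the Planes}

The next lemma stores many long conflict lists in much less space than their total length. It is a relative of the global tree of~\cite{AW} and of spanning trees with low total conflict number~\cite{Ezra}.

\begin{lemma}\label{lem:order}
Let $Y$ be a set of at most $n$ planes and $Q$ a multiset of at most $n^2$ points. Let $I=\sum_{a\in Q}|\Delta(Y,a)|$. Then $Y$ can be ordered so that the lists $\Delta(Y,a)$, $a\in Q$, consist of $O(I/\log n+|Q|\log^7n)$ maximal intervals in total.
\end{lemma}
\begin{proof}
Let $S_h$ be the set of points of $Q$ that have $h$ below them. If $h$ directly follows $h'$, then $|S_h\setminus S_{h'}|$ intervals start at $h$, and in any case at most $|S_h|$ do. Put the planes with $S_h=\emptyset$ last. Split the others into $O(\log n)$ buckets given by $d\le|S_h|<2d$, where $d\le|Q|$ is a power of two. We order each bucket separately.

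Fix a bucket. Form $Q'$ by keeping each point of $Q$ independently with probability $\rho=\min\{1,C\log^2n/d\}$, for a large constant $C$. With positive probability, all of the following hold:
\begin{itemize}
\item $|Q'|\le4\rho|Q|$, by Markov's inequality.
\item Every trace $S_h\cap Q'$ has size $O(\log^2n)$, by Chernoff's bound.
\item If $S_h$ and $S_{h'}$ differ in more than $d/\log n$ points, then their traces differ. A given pair violates this with probability at most $e^{-C\log n}$.
\end{itemize}
Open halfspaces cut $O(1+Ns^2)$ subsets of size at most $s$ from $N$ points in $\R^3$~\cite{CS}. This includes degenerate point sets, since all such subsets survive a small perturbation. So there are $O(1+\rho|Q|\log^4n)$ distinct traces.

Place planes with equal traces consecutively. The first plane of each trace starts fewer than $2d$ intervals, for a total of $O(d+|Q|\log^6n)=O(|Q|\log^6 n)$. Any other plane $h$ starts at most $d/\log n\le|S_h|/\log n$ intervals. Summing over the buckets proves the lemma.
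\end{proof}

\section{From Range Maximum to Range Sampling}\label{sec:sampling}

The \emph{class} $X_i$ consists of the planes with weight in $(2^{i-1},2^i]$, and $t$ is the number of nonempty classes. A \emph{top-class query} returns some plane of $\Delta(H,q)$ from the highest class that meets $\Delta(H,q)$, or reports that the range is empty. In this section we show that this is all that sampling needs. An index $i$ may not fit in a word, so we represent it by the real number $2^i$. Queries only compare indices and shift them by precomputed amounts.

A \emph{proposal} for a set $Y$, of \emph{mass} $\mu$, is a constant-time randomized procedure that returns each $h\in Y$ with probability exactly $w(h)/\mu$ and otherwise fails. The empty set has a proposal of mass $0$. We use four constructions, nested to constant depth.
\begin{description}
\item[(P1)] An array of $s$ planes with weights at most $\omega$ has a proposal of mass $s\omega$. Pick a uniform entry $h$ and keep it with probability $w(h)/\omega$.
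\item[(P2)] A proposal can be restricted, without increasing its mass, to a subset that has a constant-time membership test.
\item[(P3)] Proposals for $s$ disjoint sets give a proposal for their union, whose mass is the sum of their masses. We run one of them, chosen in proportion to its mass by Walker's alias method~\cite{Walker}. The alias table takes $O(s)$ space and construction time.
\item[(P4)] Let $q\in\operatorname{conv}\{a_1,\dots,a_4\}$, and suppose we have proposals for sets $Y_i$ with $\Delta(X,q)\cap\Delta(X,a_i)\subseteq Y_i\subseteq X$. Restrict $Y_i$ to the planes that are below $q$ and $a_i$, but below none of $a_1,\dots,a_{i-1}$. By~\eqref{eq:cover} and (P3), we get a proposal for $\Delta(X,q)$ whose mass is at most the sum of the given masses.
\end{description}

\begin{lemma}\label{lem:class}
Let $X_i$ be a nonempty class and let $E_i$ be its $(2cK)$-dome. There is a structure of size $O(|X_i|)$ with the following properties.
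\begin{enumerate}
\item[(a)] For every $a\in B$, there is a proposal for $\Delta(X_i,a)$ of mass $O(w(\Delta(X_i,a))+2^iK)$ that takes $O(1)$ additional space.
\item[(b)] Given a certificate for $q$ in $E_i$, a proposal for $\Delta(X_i,q)$ of mass $O(w(\Delta(X_i,q))+2^i)$ can be built in $O(\log^2K)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=|X_i|$. Build the $\lambda$-domes of $X_i$ for $\lambda=2cK,4cK,8cK,\dots$, up to the first $\lambda\ge m$. Let $Q$ be the multiset of their vertices, and store $X_i$ in an array in the order of Lemma~\ref{lem:order}. If $m>2cK$, then $|Q|=O(m/K)$ and $I=O(m\log n)$. Otherwise $|Q|=O(1)$ and $I=O(m)$. In both cases the conflict lists form $O(m)$ intervals. For each $a\in Q$, we apply (P1) to its intervals and then (P3). This stores a proposal for $\Delta(X_i,a)$ of mass $2^i|\Delta(X_i,a)|$, in $O(m)$ total space.

For (a), take the first of these domes with $\lambda\ge|\Delta(X_i,a)|$ and apply (P4) to a certificate for $a$ in it.

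For (b), consider a vertex $a$ of $E_i$ with a nonempty list $\Lambda=\Delta(X_i,a)$. Its length is $O(K)$. Build the $\lambda$-domes of $\Lambda$ for $\lambda=1,2,4,\dots$, up to the first $\lambda\ge|\Lambda|$. With their point location structures, they take $O(|\Lambda|)$ space. We store the conflict lists of their vertices as arrays, naming each plane by its interval among the intervals of $\Lambda$ and its offset in that interval. These are $O(|\Lambda|\log K)$ names of $O(\log K)$ bits, which fit in $O(|\Lambda|)$ words. The sum over all $a$ is $O(m)$.

Given a certificate, we treat each of its vertices $a$ as follows. In $O(\log^2K)$ time, we find the first dome of $\Lambda=\Delta(X_i,a)$ that contains $q$. Its parameter is at most $\max\{1,2|\Delta(\Lambda,q)|\}$. So (P1) and (P4) give a proposal for $\Delta(\Lambda,q)$ of mass $O(2^i(|\Delta(X_i,q)|+1))$. One more application of (P4) combines the results.
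\end{proof}

\begin{theorem}\label{thm:reduction}
Suppose top-class queries on $H$ can be answered with $S$ space and $T$ time. Then there is a structure of size $O(S+n)$ that, given $q$, builds a proposal for $\Delta(H,q)$ of mass $O(w(\Delta(H,q)))$ in $O(T+\log n)$ time. Consequently, it draws $k$ independent samples in $O(T+\log n+k)$ expected time.
\end{theorem}
\begin{proof}
We store $H$ sorted by weight, the sorted list of nonempty classes, and the structure of Lemma~\ref{lem:class} for each of them. Let $r=\log_2K\le\log n$. For an integer $j$, let $H_j$ be the union of the classes $X_i$ with $i\le j-r$. These are the planes of weight at most $2^j/K$. Call $j$ \emph{active} if $w(H_j)>2^j$, and in that case let $D_j$ be the weighted $2^j$-dome of $H_j$. We have
\[
\sum_j\frac{w(H_j)}{2^j}=\sum_{h\in H}\ \sum_{j:\,2^j\ge Kw(h)}\frac{w(h)}{2^j}\le\frac{2n}{K}.
\]
So there are $O(n/K)$ active indices, and their domes have $O(n/K)$ vertices altogether. We apply Lemma~\ref{lem:path} to the path in which the parent of an active index is the next larger one.

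For every active $j$ and every vertex $a$ of $D_j$, we store a proposal for $\Delta(H_j,a)$ of mass $O(2^j)$. For the classes with $j-\log n<i\le j-r$ we use Lemma~\ref{lem:class}(a), with total mass $O(w(\Delta(H_j,a))+2^{j-r}K)=O(2^j)$. The remaining planes of $H_j$ have weight at most $2^j/n$ and are contiguous in the sorted array, so (P1) and (P2) handle them with mass at most $2^j$. We combine these by (P3). This takes $O(\log n)$ space per vertex.

Finally, consider a nonempty class $X_i$ and let $j=i+r$. If $j$ is active, then a point of $D_j$ has at most $c2^j/2^{i-1}=2cK$ planes of $X_i$ below it. Thus $D_j\subseteq E_i$, and we store a bridge from $D_j$ to $E_i$. If $j$ is not active, then $|X_i|\le2K$ and $E_i=B$. Altogether we have added $O(n)$ space.

Now let $q$ be a query and $W=w(\Delta(H,q))$.

\smallskip\noindent\textbf{Step 1: Find the top class.}
If the range is empty, we stop. Otherwise a top-class query gives an index $i_0$, and $2^{i_0-1}<W\le2^{i_0+\log n}$.

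\smallskip\noindent\textbf{Step 2: Choose a threshold.}
We find the active indices in $[i_0,i_0+\log n]$ by binary search and run Lemma~\ref{lem:path} on them, in $O(\log n)$ time. Let $j^*$ be one more than the largest rejected index, or $j^*=i_0$ if none is rejected. If $j$ is rejected, then $q\notin D_{j'}$ for some $j'\ge j$, and so $W>2^j$. Hence $2^{j^*}<2W$ in either case, and $j^*\le i_0+\log n$. We now hold a certificate for $q$ in $D_j$ for every active $j\in[j^*,i_0+\log n]$.

\smallskip\noindent\textbf{Step 3: The light planes.}
We build a proposal for $\Delta(H_{j^*},q)$ of mass $O(2^{j^*})=O(W)$. If $j^*$ is active, we apply (P4) to the stored proposals. Otherwise $w(H_{j^*})\le2^{j^*}$. We then apply (P1) to each class with $j^*-\log n<i\le j^*-r$, and once more to all the lighter planes together. The total mass is at most $2w(H_{j^*})+2^{j^*}$. We finish with (P3) and (P2), in $O(\log n)$ time.

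\smallskip\noindent\textbf{Step 4: The heavy planes.}
The rest of $\Delta(H,q)$ lies in the at most $r$ classes with $j^*-r<i\le i_0$. For each of them, $i+r\in(j^*,i_0+\log n]$. So either $E_i=B$, or the bridge from $D_{i+r}$ gives a certificate for $q$ in $E_i$. Lemma~\ref{lem:class}(b) yields proposals of total mass $O(W+2^{i_0})=O(W)$, in $O(\log^3K)=O(\log n)$ time.

\smallskip\noindent\textbf{Step 5: Draw the samples.}
By (P3), we get a proposal for $\Delta(H,q)$ of mass $O(W)$. Each run succeeds with probability $\Omega(1)$, and a successful run returns $h$ with probability exactly $w(h)/W$. We repeat until $k$ runs have succeeded. Queries use fresh randomness and never modify the structure, so all samples are independent.
\end{proof}

\section{3D Halfspace Maximum}\label{sec:max}

\subsection{A Solution with Logarithmic Query Time}

We begin with a structure that is fast but too large. Later we apply it only to a sparse subsequence of the input.

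\begin{lemma}\label{lem:net}
For a sequence $X$ of $m\ge2$ planes and an integer $\lambda\ge1$, there is a subsequence $R$ of length $O((m/\lambda)\log m)$ such that, for all $q$, fewer than $\lambda$ planes of $\Delta(X,q)$ precede the first plane of $\Delta(R,q)$. If $\Delta(R,q)=\emptyset$, then $|\Delta(X,q)|<\lambda$.
\end{lemma}
\begin{proof}
There are $O(m^3)$ distinct conflict lists. With positive probability, a random sample of the stated size hits the first $\lambda$ planes of every list that has that many.
\end{proof}

\begin{lemma}\label{lem:fast}
First-plane queries on a sequence $X$ of $m$ planes can be answered in $O(\log m)$ time with $O(m\log^2m)$ space.
\end{lemma}
\begin{proof}
We describe a reduction with a parameter $\lambda$ and then use it twice. Take $R$ from Lemma~\ref{lem:net}. Build a balanced binary tree over $X$, with a dummy leaf at the end, and let $X(u)$ be the set of planes under node $u$. If $v$ has a left sibling $u$, let $D_v=\{q\in B:\Delta(X(u),q)=\emptyset\}$. Otherwise let $D_v=B$. We apply Lemma~\ref{lem:path} to these domes. For each node $u$, we also store the $\lambda$-dome of $X(u)$ with a point location structure. To each of its roof triangles we attach the subsequence formed by the conflict lists of the three vertices. These subsequences have length $O(\lambda)$ each and $O(m\log m)$ in total.

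Given $q$, find the first plane $h$ of $\Delta(R,q)$. Run Lemma~\ref{lem:path} on the whole path from the leaf of $h$, or from the dummy leaf if $h$ does not exist. The left siblings along this path, taken from the top down, partition the planes before the leaf in order. If no node is rejected, the answer for $R$ is the answer for $X$. Otherwise let $v$ be the highest rejected node. Its proper ancestors were accepted, so $q\notin D_v$, and the answer lies under the left sibling $u$ of $v$. By the choice of $R$, the point $q$ is in the $\lambda$-dome of $X(u)$. We locate the roof triangle over $q$ and continue in its subsequence. Thus, with $O(m\log m)$ space and $O(\log m)$ time, the query reduces to one query on $R$ and one on a sequence of length $O(\lambda)$.

Point location in an arrangement of $s$ planes takes $O(\log s)$ time with $O(s^C)$ space, for a constant $C$~\cite{DL}. In the first use of the reduction, we set $\lambda=\lceil m^{1-1/(2C)}\rceil$, handle $R$ by point location in $O(m)$ space, and handle the subsequences recursively. The logarithms of the lengths decrease geometrically, so the query time is $O(\log m)$. The recursion has depth $O(\log\log m)$, and each level multiplies the total length by $O(\log m)$. The space is therefore at most $m\sigma$, where $\sigma=2^{O((\log\log m)^2)}$.

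In the second use, we set $\lambda=\lceil\sigma\log m\rceil$ and store $R$ in the structure just obtained, in $O(m)$ space. For the subsequences we use Lemma~\ref{lem:short} with $b=2$. This takes $O(\log^2\lambda)=O(\log m)$ time and $O(m\log m\log\lambda)=O(m\log^2m)$ space.
\end{proof}

\subsection{Compressing the Conflict Lists}

Call a plane $h\in X$ \emph{$\lambda$-shallow in $X$} if $h\in\Delta(X,q)$ for some $q\in B$ with $|\Delta(X,q)|\le\lambda$. Such a plane is also $\lambda'$-shallow in $Y$ whenever $h\in Y\subseteq X$ and $\lambda'\ge\lambda$.

Let $\F$ be an indexed family of subsets of $H$, and write $\|\F\|=\sum_{X\in\F}|X|$. The \emph{layer} $(\F,\lambda)$ has one list for each $X\in\F$ and each vertex $a$ of the $\lambda$-dome of $X$. The list holds the planes of $\Delta(X,a)$ that are $\lambda$-shallow in $X$, in the order of $H$. By~\eqref{eq:cover}, every plane that is $\lambda$-shallow in $X$ occurs in a list of $X$. The layer has $O(\|\F\|)$ entries, each addressed by a pointer to its list and a position in that list.

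We cannot afford $\log n$ bits per entry. Instead, an entry will refer to an entry of another layer that holds the same plane. The next lemma shows that such references are short.

\begin{lemma}\label{lem:link}
Let $\G$ be a partition of $H$, with empty parts allowed, and let every member of $\F$ be given as a union of at most $b$ members of $\G$. Let $m=n+\|\F\|$. Suppose that $m=O(n\log n)$, that $b|\F|+|\G|=O(n/\log^8n)$, and that the integers $\lambda,\lambda'$ satisfy $b\log^8n\le\lambda\le\lambda'$. Then, with $O(m\log\lambda')$ bits, any entry of $(\F,\lambda)$ can be mapped in $O(1)$ time to an entry of $(\G,\lambda')$ that holds the same plane.
\end{lemma}
\begin{proof}
For $Y\in\G$, let $Q_Y$ consist of the vertices of the $\lambda'$-dome of $Y$ and the vertices of the $\lambda$-domes of all $X\in\F$ that have $Y$ as a part. Then
\[
\sum_Y|Q_Y|=O\Big(|\G|+\frac n{\lambda'}+b|\F|+\frac{b\|\F\|}{\lambda}\Big)=O\Big(\frac m{\log^8n}\Big),
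\qquad
\sum_Y\sum_{a\in Q_Y}|\Delta(Y,a)|=O(m).
\]
Order each $Y$ by Lemma~\ref{lem:order}. The sets $\Delta(Y,a)$ then form $O(m/\log n)$ intervals, each of length $O(\lambda')$. Cut the order of each $Y$ into \emph{blocks} of $\lambda'$ planes, the last one possibly shorter. An interval meets $O(1)$ blocks. Hence, over the lists of both layers, only $O(m/\log n)$ pairs of a list and a block share a plane.

Each list of $(\F,\lambda)$ gets a table of pointers to the $O(\lambda)$ blocks that it meets. An entry stores an index into this table and the position of its plane in the block. That plane is $\lambda'$-shallow in its part $Y$, so it occurs in a list of $(\G,\lambda')$; we fix one occurrence for each such plane. Each block gets a table of pointers to the at most $\lambda'$ lists chosen for its planes. A position in the block stores an index into this table and the position of the plane in the chosen list.

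The tables, together with one header per list and per block, take $O(m/\log n)$ words. The other $O(m)$ fields have $O(\min\{\log\lambda',\log n\})$ bits each, and the map reads a constant number of them.
\end{proof}

We call this map a \emph{link}. Now fix $\eps\in(0,1)$ and a power of two $g=\Theta(\log^{\eps/2}n)$. Suppose that the sequence $H$ is divided into $t\le\lceil n/K\rceil$ consecutive \emph{groups}. Append at least one empty group so that the groups are the leaves of a complete $g$-ary tree of height $L=\lceil\log_g(t+1)\rceil$. The tree has $O(gt)$ nodes, and
\begin{equation}\label{eq:L}
L\log K=O(\log t+\log\log n)=O(\log n).
\end{equation}
Let $H(v)$ be the set of planes under node $v$, and let $P(v)$ be the union of the sets $H(u)$ over the left siblings $u$ of $v$. Let $\F_\ell$ and $\PP_\ell$ be the families of the sets $H(v)$ and $P(v)$, respectively, for the nodes $v$ of height $\ell$. To \emph{decode} an entry is to find its plane in the input array. We arrange links in the two patterns used for ball inheritance in~\cite{CLP}.

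\begin{lemma}\label{lem:decode}
\begin{enumerate}
\item[(i)] With $O(n)$ space, any entry of the layers $(\F_\ell,K)$, $0\le\ell<L$, can be decoded in $O(g)$ time.
\item[(ii)] With $O(g^2n)$ space, any entry of the layers $(\PP_\ell,K)$, $0\le\ell<L$, can be decoded in $O(1)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda_i=K^{g^i}$, and write $[\ell,i]$ for the layer $(\F_\ell,\lambda_i)$. Choose a constant $e$ with $g^e>L$. We store the layers $[0,i]$, $i\le e+1$, explicitly, in $O(n)$ space.

Lemma~\ref{lem:link} links $[\ell,i]$ to $[\ell-s,i']$ whenever $0\le s\le\min\{\ell,g^i\}$ and $i'\ge i$. Indeed, for $b=g^s$ we have $b|\F_\ell|=|\F_{\ell-s}|=O(gt)$, and $\lambda_i\ge b\log^8n$ because $K\ge g\log^8n$. This link costs $O(ng^{i'}\log K)$ bits.

(i) Let $\ell>0$ be a multiple of $g^i$. If $g^{i+1}$ divides $\ell$, we link $[\ell,i]$ to $[\ell,i+1]$. Otherwise we link it to $[\ell-g^i,i]$. For fixed $i$, there are at most $L/g^{i+1}$ links of the first kind and $L/g^i$ of the second. They cost $O(nL\log K)$ bits, which is $O(n)$ words by~\eqref{eq:L}, and only $i<e$ occurs. Starting from $[\ell,0]$, we follow at most $g$ links for each $i$ before we reach height $0$.

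(ii) We link $(\PP_\ell,K)$ to $[\ell,1]$. Here $b=g$, $\|\PP_\ell\|\le gn$, and $b|\PP_\ell|=O(g^2t)=O(n/\log^8n)$, so the link costs $O(g^2n\log K)$ bits. For $i\ge1$ and every positive multiple $\ell$ of $g^{i-1}$, we link $[\ell,i]$ to $[\ell-(\ell\bmod g^i),\,i+1]$. For fixed $i$, these are at most $L/g^{i-1}$ links of $O(ng^{i+1}\log K)$ bits each. The total is $O(g^2nL\log K)$ bits, or $O(g^2n)$ words. Height $0$ is reached after at most $e+1$ links.
\end{proof}

\subsection{Reducing the Space}

\begin{theorem}\label{thm:max}
Fix $\eps\in(0,1)$, and let a sequence $H$ of $n$ planes be divided into $t$ consecutive nonempty groups. Given $q$, we can find a plane of $\Delta(H,q)$ in the first group that contains one, or report that there is none, with
\begin{enumerate}
\item[(i)] $O(n)$ space and $O(\log n+\log t\cdot\log^\eps n)$ worst-case time, or
\item[(ii)] $O(n\log^\eps n)$ space and $O(\log n)$ worst-case time.
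\end{enumerate}
In particular, these bounds hold with $t=n$ for 3D halfspace range maximum.
\end{theorem}
\begin{proof}
Assume first that $t\le\lceil n/K\rceil$, and use the $g$-ary tree above. Take $R$ from Lemma~\ref{lem:net} with $\lambda=K$, and store it by Lemma~\ref{lem:fast} in $O(n)$ space. Store the layers of Lemma~\ref{lem:decode}(i) or (ii), respectively. On each list of these layers, build the structure of Lemma~\ref{lem:short} with $b=g$. The lists have length $O(K)$, so this structure has constant depth and takes $O(\log K)$ bits per entry. By~\eqref{eq:L}, this adds $O(n)$ words in case (i) and $O(gn)$ words in case (ii).

\smallskip\noindent\textbf{Step 1: Find a candidate.}
Find the first plane $h$ of $\Delta(R,q)$. Let $z$ be the leaf of its group, or the last leaf if $h$ does not exist. The groups before $z$ contain fewer than $K$ planes of $\Delta(H,q)$. We partition them into consecutive \emph{pieces}, using the path from $z$ to the root. In case (i), the pieces are the at most $gL$ sets $H(u)$ where $u$ is a left sibling of a node on the path. In case (ii), they are the $L$ sets $P(v)$ where $v$ is a non-root node on the path. For every piece $X$, the point $q$ lies in the $K$-dome of $X$, and all planes of $\Delta(X,q)$ are $K$-shallow in $X$.

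\smallskip\noindent\textbf{Step 2: Find the certificates.}
We use Lemma~\ref{lem:path} on an auxiliary tree that is built in advance.

In case (i), it has the same nodes as the $g$-ary tree. If $v$ has an immediate left sibling $u$, then $u$ becomes its parent and $D_v$ is the $K$-dome of $H(u)$. Otherwise $v$ keeps its parent and $D_v=B$. In case (ii), $D_v$ is the $K$-dome of $P(v)$. We replace the edges from each node to its $g$ children by a binary tree of depth $\log_2g$, whose new nodes have the dome $B$.

In both cases a node has at most two children, and $N=O(gt+gnL/K)=O(n)$. The domes on the path from $z$ are the $K$-domes of the pieces and copies of $B$. They all contain $q$, so no node is rejected and we get a certificate for every piece. This takes $O(\log n+gL)$ time in case (i), and $O(\log n+L\log g)=O(\log n)$ time in case (ii).

\smallskip\noindent\textbf{Step 3: Search the lists.}
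For a piece $X$, the set $\Delta(X,q)$ is contained in the at most four lists of its certificate. So we can test whether it is empty in $O(\log K)$ steps. If it is empty for every piece, we return the result of Step~1. Otherwise we take the first piece where it is not, and ask first-plane queries on its four lists, in $O(g\log K)$ steps. The earliest of the answers is the first plane of $\Delta(H,q)$.

In case (i), there are $O(gL\log K)$ steps, and each takes $O(g)$ time for decoding. By~\eqref{eq:L}, the query time is $O(\log n+g^2\log t)$. In case (ii), there are $O((L+g)\log K)=O(\log n)$ steps, and each takes $O(1)$ time. Since $g^2=\Theta(\log^\eps n)$, these are the stated bounds.

Finally, suppose that $t>\lceil n/K\rceil$. We redivide $H$ into $\lceil n/K\rceil$ groups of at most $K$ planes and apply the above. On each new group we also build the structure of Lemma~\ref{lem:short} with $b=g$. With $O(n)$ more space and $O(g\log K)=O(\log n)$ more time, we find the first plane of $\Delta(H,q)$, which is a valid answer.
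\end{proof}

\section{3D Halfspace Sampling}\label{sec:final}

\subsection{Exact Weights and Expected Query Time}

Sort $H$ by decreasing weight and let the groups be the nonempty classes. Theorem~\ref{thm:max} then answers top-class queries, and Theorem~\ref{thm:reduction} gives our main result.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1)$. Let $P$ be a set of $n$ points in $\R^3$ with positive real weights, and let $t\le n$ be the number of intervals $(2^{i-1},2^i]$ that contain a weight. We can draw $k$ independent samples from the points in a query halfspace, with probabilities exactly proportional to their weights, using
\begin{enumerate}
\item[(i)] $O(n)$ space and $O(\log n+\log t\cdot\log^\eps n+k)$ expected time, or
\item[(ii)] $O(n\log^\eps n)$ space and $O(\log n+k)$ expected time.
\end{enumerate}
The time in (i) is always $O(\log^{1+\eps}n+k)$. It is $O(\log n+k)$ if the ratio of the largest to the smallest weight is at most $2^{2^{\log^{1-\eps}n}}$.
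\end{theorem}

It follows that linear space and $O(\log n+k)$ time are possible whenever the weights are integers that fit in a word, for any word length $\beta\ge\log n$. If $\beta\le\log^2n$, then $t\le\beta+1$ and (i) applies. Otherwise structure (ii), which holds $O(n)$ reals and $O(n\log^{1+\eps}n)$ further bits, fits in $O(n)$ cells.

\subsection{Worst-Case Query Time}

Afshani and Phillips~\cite{AP} also give a structure with worst-case query time $O(\log(n/\gamma)(\log n+1/\delta^3)+k)$. It distorts probabilities by a factor $1\pm\delta$ and may ignore points whose probability is below $\gamma/n$. Truncating our sampler gives a smaller bound and ignores no point. The price is that independence also holds only up to the error $\delta$.

\begin{corollary}
With either structure of Theorem~\ref{thm:main} and any $\delta\in(0,1)$, the time bound can be made worst-case by adding $O(\log(n/\delta))$. All $k$ returned points lie in the range, and their joint distribution is within total variation distance $\delta$ of the ideal one. Each sample equals each point with its ideal probability, up to a factor $1\pm\delta$.
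\end{corollary}
\begin{proof}
In Step~5 of the proof of Theorem~\ref{thm:reduction}, stop after $O(k+\log(n/\delta))$ runs. By Chernoff's bound, the probability $\eta$ of having fewer than $k$ successes is at most $\delta/(2n)$. In that event, return $k$ copies of the plane $h_0$ found by the top-class query. The values of the successful runs are independent of which runs succeed. So the output is ideal with probability $1-\eta$, and it consists of copies of $h_0$ otherwise. No probability drops by more than a factor $1-\eta$. Only that of $h_0$ can rise, by at most $\eta$, and its ideal value is at least $1/(2n)$.
\end{proof}

\end{document}
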